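\documentclass{amsart}
\usepackage{amssymb,enumerate,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\X}{\mathcal{X}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Lat}{\mathit{Lat}}
\newcommand{\LAT}{\textsf{LAT}}
\newcommand{\can}{\mathtt{can}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\up}{\mathtt{up}}
\newcommand{\jn}{\mathtt{join}}
\newcommand{\mt}{\mathtt{meet}}
\newcommand{\vis}{\mathrm{vis}}
\newcommand{\nf}[1]{#1{\downarrow}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\Dia}{\Diamond}

\begin{document}

\title{AC-Convergent Rewriting for Free and Finitely Presented Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rewriting modulo associativity and commutativity (AC) decides many equational theories, but Freese, Je\v{z}ek and Nation proved that no finite AC-convergent system over join and meet does so for lattices. Whether free lattices have a finite rewriting system of some kind is Problem~32 of the RTA list, posed in 1991. In this paper, we give a positive answer by allowing auxiliary symbols, as Hsiang did for Boolean algebras. Our system, called \LAT, has thirteen unconditional rules. It is terminating and confluent modulo AC on all terms, and two lattice terms have the same normal form exactly when they are equal in every lattice. The construction rests on a representation theorem: fixed modal terms make the fourth power of any modal algebra a lattice, and every lattice embeds into such a power. We also obtain finite AC-convergent systems for lattices with any finite set of ground equations, for ortholattices, and for the identities of any finite lattice.
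\end{abstract}

\maketitle

\section{Introduction}

A convergent rewriting system is among the most useful descriptions of an equational theory. It decides identities, it selects a representative in each class of terms, and its rules may be applied in any order and in any context. Commutativity cannot be oriented, so rewriting is often performed modulo the associativity and commutativity (AC) of some symbols. Abelian groups, commutative rings and distributive lattices have finite convergent systems of this kind~\cite{PS81}.

Arbitrary lattices are a well-known exception. Their theory $\Lat$ consists of the AC axioms for $\vee$ and $\wedge$ and the absorption laws
\[
x\vee(x\wedge y)\approx x,\qquad x\wedge(x\vee y)\approx x .
\]
Whitman solved its word problem and showed that every term has a shortest form, unique modulo AC~\cite{Whi41}. However, the reason for a simplification may lie arbitrarily far from the place where it happens. For instance, let
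\[
\begin{array}{ll}
s_0=x\wedge y,\qquad & s_{n+1}=(s_n\wedge z)\vee z',\\[0.2em]
t_0=x\vee y, & t_{n+1}=(t_n\wedge z)\vee z'.
\end{array}
\]
Then $s_n\vee t_n$ is equal to $t_n$, because of an inequality between two subterms at depth $2n+1$.

In 1991, Pedersen asked whether there is ``a finite term-rewriting system of some kind for free lattices''. This is Problem~32 of the RTA list~\cite{DJK91,RTA}, where it is recorded as open. Freese, Je\v{z}ek and Nation~\cite{FJN93} excluded the most obvious kind: there is no finite AC-convergent system for $\Lat$ over the signature $\{\vee,\wedge\}$. Boolean algebras meet a similar obstacle in their usual signature~\cite{Soc91}, and yet they have a finite AC-convergent system once exclusive or is available~\cite{Hsi85}. That system depends on distributivity, and to our knowledge no counterpart was known for lattices.

In this paper, we give such a counterpart. It is an ordinary AC-rewriting system with thirteen rules, and it uses no conditions, sorts, strategy or ordering on variables. Eleven rules compute canonical forms in Boolean rings with a modal operator $\Box$ and a pairing. The two others define $\vee$ and $\wedge$. The main difficulty is to find these definitions. Since rewriting is stable under substitution, the lattice axioms have to hold for \emph{all} terms, including those that encode no lattice term. We therefore put a lattice structure on the whole of $B^4$, for every modal algebra $B$, in such a way that these lattices have no common identities beyond $\Lat$. A padding argument then extends the result to lattices with ground equations, and hence to all finitely presented lattices, and to ortholattices.

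Rewriting techniques for lattices were developed by Levy and Agust\'{\i}~\cite{LA96}, whose work is mentioned in a comment on Problem~32. Their bi-rewriting systems prove inclusions by means of two rewriting relations and do not assign normal forms. Bergstra and Tucker~\cite{BT95} showed that every finitely generated computable algebra has a finite convergent specification with hidden functions. This applies to a free lattice whose generators are constants, but it says nothing about terms with variables: such a specification need not prove $x\vee y\approx y\vee x$. Finite sets of ground equations have finite convergent systems modulo AC~\cite{NR91,Mar91}, and Theorem~\ref{thm:ground} is an analogue of this fact modulo $\Lat$.

Our Boolean rules are those of Hsiang~\cite{Hsi85}, and convergent extensions of them to modal logics, including the logic $\mathsf K$ used here, are due to Foret~\cite{For92}. We prove confluence with a single canonizer for the whole signature, in which subterms alien to the ring are treated as indeterminates. This technique goes back to Shostak~\cite{Sho84} and was combined with AC-rewriting by Conchon, Contejean and Iguernelala~\cite{CCI12}. Relational representations of lattices are classical~\cite{Urq78,Plo95,Hol22}. They yield translations into modal logics with a symmetric relation~\cite{Gol74} or with residuated modalities~\cite{Har18}, where lattice elements are fixed points of a closure operator. Our interpretation differs in two respects, both of which are used for rewriting: it assumes nothing about the relation, and its carrier is a full power.

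\textit{Outline.} Section~\ref{sec:prelim} fixes the notion of rewriting system that we use. Section~\ref{sec:modal} deals with modal algebras and their canonization. The system \LAT{} is defined in Section~\ref{sec:system} and proved correct in Section~\ref{sec:correct}. Section~\ref{sec:ext} treats ground equations and other varieties. Section~\ref{sec:limits} discusses the limits of the result, and Section~\ref{sec:conclusion} concludes.

\section{Rewriting Modulo AC}\label{sec:prelim}

We use standard notation for terms and rewriting~\cite{BN98}. Signatures are finite and have one sort. The set of terms over a signature $\Sigma$ and a countably infinite set $\X$ of variables is $\T_\Sigma(\X)$. For a set $E$ of equations, $s=_E t$ means that $s\approx t$ is derivable from $E$. By Birkhoff's theorem, this is the case exactly when $s\approx t$ holds in every model of $E$.

Suppose that some binary symbols are declared associative and commutative, and let $AC$ be the set of the corresponding axioms. Given a set $R$ of rules, we write $s\to_R t$ if there are a rule $l\to r$ in $R$, a context $u[\;]$ and a substitution $\sigma$ such that
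\[
s=_{AC}u[l\sigma]\qquad\text{and}\qquad t=_{AC}u[r\sigma].
\]
As usual, this relation can be implemented by AC-matching after adding extension rules~\cite{PS81}. A term $s$ is \emph{irreducible} if there is no $t$ with $s\to_R t$.

The system $R$ is \emph{AC-convergent} if $\to_R$ terminates and any two irreducible terms with $s=_{R\cup AC}t$ satisfy $s=_{AC}t$. Given termination, the second condition is equivalent to confluence on AC-classes. Every term $t$ then has a normal form $\nf{t}$, unique modulo AC, and $s=_{R\cup AC}t$ holds if and only if $\nf{s}=_{AC}\nf{t}$.

\begin{defi}\label{def:present}
Let $E$ be a set of equations over $\Sigma$. A system $R$ over a signature $\Sigma'\supseteq\Sigma$ \emph{presents} $E$ if $R$ is AC-convergent on $\T_{\Sigma'}(\X)$ and
\[
\forall s,t\in\T_\Sigma(\X).\quad s=_E t\iff \nf{s}=_{AC}\nf{t}.
\]
The symbols of $\Sigma'\setminus\Sigma$ are called \emph{auxiliary}.
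\end{defi}

In other words, $R\cup AC$ is a conservative extension of $E$.

\paragraph{Example.} Rules (1)--(6) of Figure~\ref{fig:base}, together with
\[
x\wedge y\to x\cdot y,\qquad x\vee y\to x+y+x\cdot y,\qquad \mathsf{not}(x)\to 1+x,
\]
present the theory of Boolean algebras, with $+$ and $\cdot$ as auxiliary symbols~\cite{Hsi85}.

\section{Modal Algebras and Their Canonization}\label{sec:modal}

This section describes a general way of turning definitions by modal terms into a rewriting system, and builds a canonizer for the resulting theory.

In a Boolean ring with unit, we use the abbreviations
\[
\neg x=1+x,\qquad x\sqcup y=x+y+x\cdot y,\qquad x\setminus y=x\cdot\neg y,
\]
and we write $x\le y$ for $x\cdot y=x$. Thus $\sqcup$, $\cdot$ and $\neg$ are the Boolean join, meet and complement. The product binds more tightly than $\sqcup$.

Let $\Omega$ be a finite set of constants, which will be empty in Section~\ref{sec:system}. A \emph{modal algebra} is a Boolean ring with unit, with an element for each constant of $\Omega$ and an operation $\Box$ such that $\Box1=1$ and $\Box(x\cdot y)=\Box x\cdot\Box y$. We put $\Dia x=\neg\Box\neg x$. Both $\Box$ and $\Dia$ are monotone. \emph{Modal terms} are the terms over $\{0,1,+,\cdot,\Box\}\cup\Omega$.

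A \emph{frame} is a set $W$ with a binary relation $\lhd$ and a subset for each constant of $\Omega$. Its powerset $\mathcal P(W)$ is a modal algebra, where
\[
\Box U=\{w\in W\mid w'\in U\text{ whenever }w\lhd w'\}.
\]
By the theorem of J\'onsson and Tarski~\cite{JT51}, every modal algebra embeds into $\mathcal P(W)$ for some frame $W$.

\begin{figure}[htbp]
\fbox{\begin{minipage}{0.93\textwidth}
\[
\begin{array}{rl@{\qquad}rl}
(1)& x+0\to x & (7)& \Box 1\to 1\\[0.2em]
(2)& x+x\to 0 & (8)& \Box x\cdot\Box y\to\Box(x\cdot y)\\[0.2em]
(3)& x\cdot 0\to 0 & (9)& \fst(\pair{x}{y})\to x\\[0.2em]
(4)& x\cdot 1\to x & (10)& \snd(\pair{x}{y})\to y\\[0.2em]
(5)& x\cdot x\to x & (11)& \pair{\fst(x)}{\snd(x)}\to x\\[0.2em]
(6)& x\cdot(y+z)\to x\cdot y+x\cdot z &&
\end{array}
\]
\end{minipage}}
\caption{The system $R_0$. The AC symbols are $+$ and $\cdot$.}\label{fig:base}
\end{figure}

Let $R_0$ be the system of Figure~\ref{fig:base}. A model of $R_0\cup AC$ is the same thing as a modal algebra $B$ with an arbitrary bijection $\pair{\cdot}{\cdot}:B^2\to B$. For a fixed $n\ge1$, we abbreviate
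\[
[x_1,\dots,x_n]=\langle x_1,\langle x_2,\dots,\pair{x_{n-1}}{x_n}\dots\rangle\rangle,
\]
with $[x]=x$, and we put $p_i(x)=\fst(\snd^{i-1}(x))$ for $i<n$ and $p_n(x)=\snd^{n-1}(x)$. In every model, $[\cdots]$ is a bijection from $B^n$ to $B$ with inverse $\vec p=(p_1,\dots,p_n)$.

\begin{defi}\label{def:interp}
Let $\Sigma$ be a signature of new symbols. A \emph{modal interpretation} $\I$ of $\Sigma$, of \emph{width} $n$, assigns to each $f\in\Sigma$ of arity $k$ a list $f_1,\dots,f_n$ of modal terms in $kn$ variables. For every modal algebra $B$, these terms define a $\Sigma$-algebra $\I(B)$ with carrier $B^n$. The system $R_\I$ consists of $R_0$ and, for each $f\in\Sigma$, the rule
\[
f(x_1,\dots,x_k)\to\big[\,f_1(\vec p(x_1),\dots,\vec p(x_k)),\ \dots,\ f_n(\vec p(x_1),\dots,\vec p(x_k))\,\big].
\]
\end{defi}

\begin{lem}\label{lem:transfer}
For $s,t\in\T_\Sigma(\X)$, we have $s=_{R_\I\cup AC}t$ if and only if $s\approx t$ holds in $\I(B)$ for every modal algebra $B$. It is enough to consider the algebras $B=\mathcal P(W)$.
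\end{lem}

\begin{proof}
A model of $R_\I\cup AC$ is a modal algebra $B$ with a bijective pairing, in which the symbols of $\Sigma$ are defined by their rules. These rules say that $[\cdots]$ is an isomorphism from $\I(B)$ onto the $\Sigma$-reduct of the model. So an identity of all the $\I(B)$ follows from $R_\I\cup AC$.

Conversely, let $s=_{R_\I\cup AC}t$ and let $B$ be a modal algebra. Interleaving of sequences is a bijective pairing on the direct power $B^{\mathbb N}$, so $s\approx t$ holds in $\I(B^{\mathbb N})$. An embedding $B\to B'$ induces an embedding $\I(B)\to\I(B')$. Using the diagonal embedding into $B^{\mathbb N}$, we see that $s\approx t$ holds in $\I(B)$. Using the J\'onsson--Tarski embedding, we get the last assertion.
\end{proof}

We now describe the irreducible terms. In the following simultaneous definition, terms are compared modulo AC.
\begin{enumerate}[$\bullet$]
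\item An \emph{atom} is a variable, a constant of $\Omega$, a term $\fst(t)$ or $\snd(t)$ where $t$ is canonical and is not a pair, or a pair $\pair{t_1}{t_2}$ of canonical terms which is not of the form $\pair{\fst(t)}{\snd(t)}$.
\item A \emph{monomial} is a product of distinct atoms and of at most one factor $\Box t$, where $t$ is canonical and $t\ne1$. The empty product is $1$.
\item A \emph{canonical term} is a sum of distinct monomials. The empty sum is $0$.
\end{enumerate}

\begin{lem}\label{lem:irred}
Every term that is irreducible by $R_\I$ is canonical.
\end{lem}

\begin{proof}
Such a term contains no symbol of $\Sigma$, and by induction its proper subterms are canonical. Variables and the remaining constants are canonical. If the head symbol is $\Box$, $\fst$, $\snd$ or the pairing, the required condition holds because rules (7) and (9)--(11) do not apply. If the term is a product, flatten it. By (3), (4) and (6), no factor is $0$, $1$ or a sum. By (5) the factors are distinct, and by (8) at most one has head $\Box$. Hence it is a monomial. If the term is a sum, flatten it. Its summands are monomials by (1), and they are distinct by (2).
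\end{proof}

Let $N$ be the set of AC-classes of canonical terms.

\begin{lem}\label{lem:can}
There is a map $\can$ from terms to $N$ such that
\begin{enumerate}[\em(1)]
\item $s=_{R_\I\cup AC}t$ implies $\can(s)=\can(t)$,
\item if $t$ is canonical, then $\can(t)$ is the AC-class of $t$.
\end{enumerate}
\end{lem}

\begin{proof}
We make $N$ a model of $R_\I\cup AC$. Identify a monomial with a pair $(A,t)$, where $A$ is its finite set of atoms and $\Box t$ is its remaining factor, taking $t=1$ when there is no such factor. An element of $N$ is then a finite set of monomials. Let $N_0=\{1\}$, and let $N_{d+1}$ consist of the finite sets of monomials $(A,t)$ with $t\in N_d$. These sets increase with $d$ and their union is $N$.

The set $N_0$ is a trivial monoid. If $(N_d,\cdot)$ is a commutative idempotent monoid, then so is the set of monomials $(A,t)$ with $t\in N_d$, under
\[
(A,t)\cdot(A',t')=(A\cup A',\,t\cdot t').
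\]
We give $N_{d+1}$ the structure of the algebra of this monoid over the two-element field. Squaring is additive in this commutative ring and fixes the monomials, so it is a Boolean ring. In particular, $(N_{d+1},\cdot)$ is a commutative idempotent monoid. By induction, $N_d$ is a submonoid of $N_{d+1}$, and a subring when $d\ge1$. Hence $N$ is a Boolean ring. Define $\Box t$ to be the monomial $(\emptyset,t)$, and let each constant of $\Omega$ denote itself. Rules (1)--(8) hold.

If $t$ is an atom $\pair{t_1}{t_2}$, let its projections in $N$ be $t_1$ and $t_2$. Otherwise, let them be the atoms $\fst(t)$ and $\snd(t)$. If $t_1$ and $t_2$ are atoms $\fst(t)$ and $\snd(t)$ with the same $t$, let their pairing in $N$ be $t$. Otherwise, let it be the atom $\pair{t_1}{t_2}$. In the first case of the pairing, $t$ is not a pair, so its projections are $t_1$ and $t_2$. Thus (9) and (10) hold in both cases. Rule (11) holds by the first case when its argument is not a pair, and by the second case when it is. Finally, define the symbols of $\Sigma$ by their rules.

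Let $\can(t)$ be the value of $t$ in $N$ when each variable denotes itself. Property~(1) holds because $N$ is a model, and (2) follows by induction on canonical terms.
\end{proof}

\section{A Rewriting System for Lattices}\label{sec:system}

We now define a modal interpretation of $\{\vee,\wedge\}$ of width four. We first introduce an ordering from which it is built, and then give the rules.

\subsection{Guarded Pairs}

The following observation explains the construction. In any modal algebra $B$, the pairs $(o,c)$ such that
\[
o\le\Dia c\qquad\text{and}\qquad\Box o\le c
\]
form a lattice under the componentwise order. The join of $(o,c)$ and $(o',c')$ is $(o\sqcup o',\,c\sqcup c'\sqcup\Box(o\sqcup o'))$, and the meet is dual. This does not give a modal interpretation, because the other elements of $B^2$ are left out. We shall use two coordinates in place of each of $o$ and $c$, and move the two constraints from the carrier into the ordering.

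For $u=(u_1,u_2)\in B^2$, put
\[
u^+=u_1\sqcup u_2,\qquad u^-=u_1\cdot u_2,\qquad \neg u=(\neg u_1,\neg u_2),
\]
and order $B^2$ componentwise. Note that $(\neg u)^+=\neg(u^-)$ and $(\neg u)^-=\neg(u^+)$.

\begin{defi}
A \emph{guarded pair} is an element $(k,u)$ of $B\times B^2$, and $k$ is its \emph{guard}. We write $(k,u)\sqsubseteq(l,v)$ if
\[
k\le l,\qquad u\le v\qquad\text{and}\qquad (l\setminus k)\cdot u^+\le v^-.
\]
Given $l\in B$ and two guarded pairs, $\up_l\big((k,u),(k',u')\big)$ is the element $r$ of $B^2$ with
\[
r_j=u_j\sqcup u'_j\sqcup(l\setminus k)\cdot u^+\sqcup(l\setminus k')\cdot u'^+\qquad(j=1,2).
\]
\end{defi}

When $B$ is a powerset, the third condition says that at each point where the guard increases, either $u$ is $(0,0)$ or $v$ is $(1,1)$.

\subsection{The \LAT{} System}

We write an element of $B^4$ as $x=(a,b)$ with $a,b\in B^2$. Each half supplies a guard for the other:
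\[
\alpha(x)=\big(\Dia(b^-),\,a\big),\qquad \beta(x)=\big(\Box(a^+),\,b\big).
\]
The operations $\jn$ and $\mt$ on $B^4$ are defined in Figure~\ref{fig:lat}. The definitions are not recursive, so each coordinate unfolds to a modal term in eight variables. They form a modal interpretation of $\{\vee,\wedge\}$, and \LAT{} is the associated system. It consists of rules (1)--(13). Its only AC symbols are $+$ and $\cdot$, so the associativity and commutativity of $\vee$ and $\wedge$ are among the things to be proved.

\begin{figure}[htbp]
\fbox{\begin{minipage}{0.93\textwidth}
\smallskip
\emph{Abbreviations.} For $x=(a,b)$ and $x'=(a',b')$, let
\[
\begin{array}{l@{\qquad}l}
l=\Box(a^+\sqcup a'^+), & b''=\up_l\big(\beta(x),\beta(x')\big),\\[0.4em]
k=\Dia(b''^-), & a''=\up_k\big(\alpha(x),\alpha(x')\big),
\end{array}
\]
and put
\[
\jn(x,x')=(a'',b''),\qquad x^*=(\neg b,\neg a),\qquad \mt(x,x')=\jn(x^*,x'^*)^*.
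\]
\emph{Rules.}
\[
\begin{array}{rl}
(12)& x\vee y\to\big[\,\jn(\vec p(x),\vec p(y))\,\big]\\[0.4em]
(13)& x\wedge y\to\big[\,\mt(\vec p(x),\vec p(y))\,\big]
\end{array}
\]
\end{minipage}}
\caption{The rules for join and meet.}\label{fig:lat}
\end{figure}

\paragraph{Example.} Let us normalize $x\vee x$. After rule (12), we have $a=a'=(p_1(x),p_2(x))$ and $b=b'=(p_3(x),p_4(x))$. The Boolean rules reduce $l$ to $\Box(a^+)$, which is the guard of $b$. So both correction terms in $\up_l$ vanish, and $b''$ reduces to $b$. Then $k$ reduces to the guard of $a$, and $a''$ reduces to $a$ in the same way. We are left with
\[
\big\langle\fst(x),\big\langle\fst(\snd(x)),\pair{\fst(\snd^2(x))}{\snd^3(x)}\big\rangle\big\rangle,
\]
which three applications of (11) reduce to $x$.

\section{Correctness}\label{sec:correct}

Our main result is the following theorem. We derive it from separate statements on soundness, completeness and convergence.

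\begin{thm}\label{thm:main}
The system \LAT{} is AC-convergent, and
\[
\forall s,t\in\T_{\{\vee,\wedge\}}(\X).\quad s=_{\Lat}t\iff\nf{s}=_{AC}\nf{t}.
\]
\end{thm}

\subsection{Soundness}

Let $B$ be any modal algebra.

\begin{lem}\label{lem:guard}\hfill
\begin{enumerate}[\em(1)]
\item The relation $\sqsubseteq$ is a partial order.
\item The involution $\neg(k,u)=(\neg k,\neg u)$ reverses $\sqsubseteq$.
\item Let $l\ge k\sqcup k'$ and $r=\up_l\big((k,u),(k',u')\big)$. Then $r^+=u^+\sqcup u'^+$. Moreover, $(l,r)$ is the least among the upper bounds of $(k,u)$ and $(k',u')$ whose guard is at least $l$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Reflexivity and antisymmetry are clear. Let $(k,u)\sqsubseteq(l,v)\sqsubseteq(m,r)$. Then $k\le m$ and $u\le r$. We have $m\setminus k=(l\setminus k)\sqcup(m\setminus l)$, and
\[
(l\setminus k)\cdot u^+\le v^-\le r^-,\qquad (m\setminus l)\cdot u^+\le(m\setminus l)\cdot v^+\le r^-.
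\]
Hence $(k,u)\sqsubseteq(m,r)$.

(2) The third condition of $(k,u)\sqsubseteq(l,v)$ reads $l\cdot\neg k\cdot u^+\cdot\neg(v^-)=0$, and so does the third condition of $(\neg l,\neg v)\sqsubseteq(\neg k,\neg u)$. The first two conditions clearly correspond.

(3) Each $r_j$ lies between $u_j\sqcup u'_j$ and $u^+\sqcup u'^+$, which gives the value of $r^+$. By definition, both $r_1$ and $r_2$ are above $(l\setminus k)\cdot u^+$ and $(l\setminus k')\cdot u'^+$. So $(l,r)$ is an upper bound. Let $(m,v)$ be another one, with $m\ge l$. Then $v_j\ge u_j\sqcup u'_j$, and
\[
(l\setminus k)\cdot u^+\le(m\setminus k)\cdot u^+\le v^-\le v_j ,
\]
and likewise for $(k',u')$. Thus $r\le v$. Finally,
\[
(m\setminus l)\cdot r^+\le(m\setminus k)\cdot u^+\sqcup(m\setminus k')\cdot u'^+\le v^- ,
\]
so $(l,r)\sqsubseteq(m,v)$.
\end{proof}

\begin{thm}\label{thm:sound}
For every modal algebra $B$, the algebra $(B^4,\jn,\mt)$ is a lattice.
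\end{thm}

\begin{proof}
Put $x\preceq y$ if $\alpha(x)\sqsubseteq\alpha(y)$ and $\beta(x)\sqsubseteq\beta(y)$. This is a partial order, since $x$ is determined by $\alpha(x)$ and $\beta(x)$. Take $x$, $x'$, $l$, $k$ and $x''=(a'',b'')$ as in Figure~\ref{fig:lat}. We show that $x''$ is the least upper bound of $x$ and $x'$.

Since $\Box$ is monotone, $l$ is above the guards of $\beta(x)$ and $\beta(x')$. By Lemma~\ref{lem:guard}(3), $(l,b'')$ is an upper bound of $\beta(x)$ and $\beta(x')$. In particular $b''\ge b,b'$, so $k$ is above the guards of $\alpha(x)$ and $\alpha(x')$. By the same lemma, $(k,a'')$ is an upper bound of $\alpha(x)$ and $\alpha(x')$, and $a''^+=a^+\sqcup a'^+$. This equality gives $\Box(a''^+)=l$, whence
\[
\alpha(x'')=(k,a'')\qquad\text{and}\qquad\beta(x'')=(l,b'').
\]
So $x,x'\preceq x''$.

Now let $y=(u,v)$ satisfy $x,x'\preceq y$. Then $u\ge a,a'$, so the guard $\Box(u^+)$ of $\beta(y)$ is at least $l$. Lemma~\ref{lem:guard}(3) gives $\beta(x'')\sqsubseteq\beta(y)$. In particular $v\ge b''$, so the guard $\Dia(v^-)$ of $\alpha(y)$ is at least $k$. The lemma now gives $\alpha(x'')\sqsubseteq\alpha(y)$. Hence $x''\preceq y$.

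It remains to treat meets. We have $x^{**}=x$ and
\[
\alpha(x^*)=\big(\Dia\neg(a^+),\neg b\big)=\neg\beta(x),\qquad
\beta(x^*)=\big(\Box\neg(b^-),\neg a\big)=\neg\alpha(x).
\]
By Lemma~\ref{lem:guard}(2), the involution $x\mapsto x^*$ reverses $\preceq$. Therefore $\jn(x^*,x'^*)^*$ is the greatest lower bound of $x$ and $x'$.
\end{proof}

\subsection{Completeness}

Call a pair $(o,c)$ of elements of a modal algebra \emph{tight} if $o=\Dia c$ and $c=\Box o$. The next lemma is a variant of the representations of lattices by pairs of a filter and an ideal~\cite{Urq78,Plo95,Hol22}.

\begin{lem}\label{lem:frame}
For every lattice $K$ there are a frame $W$ and tight pairs $(o_x,c_x)$ in $\mathcal P(W)$, indexed by $x\in K$, such that $x\mapsto o_x$ is injective and
\[
o_{x\vee y}=o_x\cup o_y,\qquad c_{x\wedge y}=c_x\cap c_y .
\]
In particular, $o_x$ and $c_x$ are monotone in $x$.
\end{lem}

\begin{proof}
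Let $W=\{(f,i)\in K^2\mid f\not\le i\}$, and let $(f,i)\lhd(f',i')$ if $f\not\le i'$ and $f'\not\le i$. Put
\[
o_x=\{(f,i)\in W\mid x\not\le i\},\qquad c_x=\{(f,i)\in W\mid f\le x\}.
\]
The two equalities are immediate. If $x\not\le y$, then $(x,y)\in o_x\setminus o_y$, which gives injectivity.

Fix $(f,i)\in W$. If $f\le x$, then every successor $(f',i')$ satisfies $x\not\le i'$, because $f\not\le i'$. If $f\not\le x$, then $(f,x)$ is a successor outside $o_x$. Hence $c_x=\Box o_x$. If some successor $(f',i')$ has $f'\le x$, then $x\not\le i$, because $f'\not\le i$. If $x\not\le i$, then $(x,i)$ is a successor in $c_x$. Hence $o_x=\Dia c_x$.
\end{proof}

\begin{thm}\label{thm:complete}
Every lattice embeds into $(B^4,\jn,\mt)$ for some modal algebra $B$.
\end{thm}

\begin{proof}
For a tight pair $(o,c)$, put $e(o,c)=\big((o,0),(c,1)\big)$. Then
\[
\alpha(e(o,c))=\big(o,(o,0)\big),\qquad\beta(e(o,c))=\big(c,(c,1)\big).
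\]
Let $(o,c)$, $(o',c')$ and $(o'',c'')$ be tight, with $o''=o\sqcup o'$. We claim that
\begin{equation}\label{eq:tight}
\jn\big(e(o,c),e(o',c')\big)=e(o'',c'').\tag{$*$}
\end{equation}
In the notation of Figure~\ref{fig:lat}, we have $l=\Box o''=c''\ge c\sqcup c'$. So
\[
b''_1=c\sqcup c'\sqcup(c''\setminus c)\sqcup(c''\setminus c')=c'',\qquad b''_2=1.
\]
The correction terms of $a''$ are $(k\setminus o)\cdot o$ and $(k\setminus o')\cdot o'$, and both are $0$. So $a''=(o'',0)$, which proves the claim.

Given a lattice $K$, apply Lemma~\ref{lem:frame} and send $x\in K$ to $e(o_x,c_x)\in\mathcal P(W)^4$. This map is injective, and it preserves joins by \eqref{eq:tight}. If $(o,c)$ is tight, then so is $(\neg c,\neg o)$, and $e(o,c)^*=e(\neg c,\neg o)$. Since $\neg c_{x\wedge y}=\neg c_x\sqcup\neg c_y$, applying \eqref{eq:tight} to these complemented pairs shows that the map preserves meets.
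\end{proof}

\subsection{Termination and Confluence}

This part of the proof applies to every modal interpretation.

\begin{thm}\label{thm:conv}
For every modal interpretation $\I$, the system $R_\I$ is AC-convergent.
\end{thm}

\begin{proof}
We interpret terms in the integers greater than or equal to $2$. The constants $0$, $1$ and those of $\Omega$ have value $2$, and
\[
x+y\mapsto x+y+1,\qquad x\cdot y\mapsto xy,\qquad \pair{x}{y}\mapsto x+y,
\]
while each of $\Box x$, $\fst(x)$ and $\snd(x)$ is interpreted as $2x$. The right-hand side of the rule for $f\in\Sigma$ contains no symbol of $\Sigma$, so it already has a polynomial $P_f$ with nonnegative coefficients. We interpret $f(x_1,\dots,x_k)$ as $P_f+x_1+\dots+x_k+1$.

These functions are strictly increasing in each argument, and those for $+$ and $\cdot$ are associative and commutative. Every rule decreases the value:
\[
\begin{array}{ll@{\qquad}ll}
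(1)& x+3>x, & (6)& xy+xz+x>xy+xz+1,\\
(2)& 2x+1>2, & (7)& 4>2,\\
(3)& 2x>2, & (8)& 4xy>2xy,\\
(4)& 2x>x, & (9),(10)& 2(x+y)>\max(x,y),\\
(5)& x^2>x, & (11)& 4x>x,
\end{array}
\]
and the rules for $\Sigma$ do so by construction. Hence $\to_{R_\I}$ terminates.

Let $s$ and $t$ be irreducible, with $s=_{R_\I\cup AC}t$. By Lemma~\ref{lem:irred} they are canonical. By Lemma~\ref{lem:can} their AC-classes are $\can(s)$ and $\can(t)$, and these are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Convergence is an instance of Theorem~\ref{thm:conv}. By Lemma~\ref{lem:transfer}, two lattice terms therefore have the same normal form exactly when they are equal in all the algebras $(B^4,\jn,\mt)$. By Theorems~\ref{thm:sound} and~\ref{thm:complete}, this means that they are equal in all lattices.
\end{proof}

\section{Ground Equations and Other Varieties}\label{sec:ext}

By Lemma~\ref{lem:transfer} and Theorem~\ref{thm:conv}, the system $R_\I$ always presents the set of identities common to the algebras $\I(\mathcal P(W))$. A first consequence is immediate.

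\begin{prop}
The identities of any finite lattice $A$ are presented by a finite system.
\end{prop}

\begin{proof}
We may add a new top element to $A$ without changing its identities, provided that $A$ has at least two elements. Indeed, the new lattice contains $A$ and embeds into $A\times\{0,1\}$, hence into $A^2$. So we may assume that the carrier of $A$ is $\{0,1\}^n$. Its operations are then given by Boolean polynomials, which form an interpretation with $\I(\mathcal P(W))\cong A^W$. The one-element lattice is a degenerate case, for which the rule $x\approx y$ holds and which we exclude by convention.
\end{proof}

For the other applications, we need a systematic way of enlarging a constrained lattice to a full power.

\subsection{Padding}

Fix a finite nonempty set $\Theta$ of \emph{labels}, and choose $\Omega$ with a surjection $\{0,1\}^\Omega\to\Theta$. Every frame then carries a labelling $\theta:W\to\Theta$, and every labelling arises in this way. We identify subsets of $W$ with their characteristic functions.

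An operation on functions from $W$ to finite sets is called \emph{modal} if it is computed by a finite sequence of steps, independent of the frame, of two kinds: applying a map between finite sets pointwise to earlier results and to $\theta$, or applying $\Box$ to a subset of $W$. In binary coordinates, maps between finite sets are given by Boolean polynomials. So a modal operation on $\mathcal P(W)^n$ is given by $n$ modal terms which do not depend on the frame.

\begin{defi}
A \emph{local system} consists of a finite poset $S$ of \emph{states}, a monotone map $\vis:S\to\{0,1\}^2$, and a set $S_{\tau,\gamma}\subseteq S$ for each $\tau\in\Theta$ and $\gamma\in\{0,1\}^2$. For $s\in S^W$, let $o(s),c(s)\subseteq W$ be the two components of $\vis\circ s$, and let
\[
\gamma_s=\big(\Dia c(s),\,\Box o(s)\big):W\to\{0,1\}^2 .
\]
We denote by $L(W)$ the set of $s\in S^W$ such that $s(w)\in S_{\theta(w),\gamma_s(w)}$ for all $w$, with the pointwise order.

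A \emph{weighting of width $n$} assigns a positive integer $m(\tau,\gamma,\sigma)$ to each $\sigma\in S_{\tau,\gamma}$, in such a way that the four sums
\[
M_e=\sum_{\sigma\in S_{\tau,\gamma},\ \vis(\sigma)=e}m(\tau,\gamma,\sigma)\qquad(e\in\{0,1\}^2)
\]
do not depend on $\tau$ and $\gamma$, and add up to $2^n$.
\end{defi}

We replace each state by a chain whose size is its weight, much as in Day's doubling construction~\cite{Day70}. Put $m_s(w)=m(\theta(w),\gamma_s(w),s(w))$. Let $\widehat L(W)$ be the set of pairs $(s,k)$, where $s\in L(W)$ and $k$ is an integer function with $1\le k(w)\le m_s(w)$. Say that $s$ and $s'$ \emph{agree at} $w$ if $s(w)=s'(w)$ and $\gamma_s(w)=\gamma_{s'}(w)$. We put $(s,k)\le(s',k')$ if $s\le s'$ and $k(w)\le k'(w)$ at every $w$ where $s$ and $s'$ agree.

\begin{lem}\label{lem:pad}
Consider a local system with a weighting of width $n$. Suppose that $L(W)$ is a lattice for every frame, with modal join and meet. Then:
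\begin{enumerate}[\em(1)]
\item $\widehat L(W)$ is a lattice with modal join and meet, and $(s,k)\mapsto s$ is a homomorphism onto $L(W)$;
\item there is a modal bijection from $\widehat L(W)$ to $\mathcal P(W)^n$ with a modal inverse.
\end{enumerate}
Hence a finite system presents the identities common to the lattices $\widehat L(W)$, and this remains true when they are equipped with finitely many further modal operations.
\end{lem}

\begin{proof}
(1) Both $s(w)$ and $\gamma_s(w)$ are monotone in $s$. So if $s\le s'\le s''$ and $s$ agrees with $s''$ at $w$, then all three agree at $w$. This gives transitivity, and the relation is a partial order.

Given $(s,k)$ and $(s',k')$, let $t$ be the join of $s$ and $s'$ in $L(W)$. Let $j(w)$ be the maximum of $1$, of $k(w)$ if $s$ agrees with $t$ at $w$, and of $k'(w)$ if $s'$ does. Then $(t,j)$ is an upper bound, and it is computed by a modal operation. Let $(t',j')$ be another upper bound, so that $t\le t'$. If $t$ and $t'$ agree at $w$, any operand which agrees with $t$ at $w$ also agrees with $t'$ there. Hence $j(w)\le j'(w)$, and $(t,j)$ is the join. Meets are dual, with a minimum and with $m_t(w)$ in place of $1$.

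(2) Partition $\{0,1\}^n$ into four possibly empty blocks $Z_e$ of sizes $M_e$. For each $\tau$ and $\gamma$, choose a bijection
\[
\varepsilon_{\tau,\gamma}:\{(\sigma,i)\mid\sigma\in S_{\tau,\gamma},\ 1\le i\le m(\tau,\gamma,\sigma)\}\to\{0,1\}^n
\]
which sends $(\sigma,i)$ into $Z_{\vis(\sigma)}$. Encode $(s,k)$ by $z(w)=\varepsilon_{\theta(w),\gamma_s(w)}(s(w),k(w))$.

Conversely, let $z:W\to\{0,1\}^n$ be arbitrary. The indices of the blocks containing the values $z(w)$ define two sets $o,c\subseteq W$. Put $\gamma=(\Dia c,\Box o)$ and $(s(w),k(w))=\varepsilon^{-1}_{\theta(w),\gamma(w)}(z(w))$. Then $o(s)=o$ and $c(s)=c$, so $\gamma_s=\gamma$ and $(s,k)\in\widehat L(W)$. The two maps are modal and inverse to each other.

Transporting the operations along this bijection gives an interpretation $\I$ with $\I(\mathcal P(W))\cong\widehat L(W)$, and $R_\I$ is the required system.
\end{proof}

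\subsection{Ground Equations}

\begin{thm}\label{thm:ground}
Let $C$ be a finite set of constants and $G$ a finite set of ground equations over $\{\vee,\wedge\}\cup C$. Then $\Lat\cup G$ is presented by a system with $13+|C|$ rules, which can be computed from $C$ and $G$.
\end{thm}

\begin{proof}
Let $K$ be the lattice of terms over $\{\vee,\wedge\}\cup C$ and $\X$, modulo $\Lat\cup G$. Let $P\subseteq K$ be the finite set of classes of the constants and of the subterms of $G$.

\smallskip\noindent\emph{A finite model of $G$.} We use ideals and filters of $P$ as in Dean~\cite{Dea64}. An \emph{ideal} is a possibly empty downward closed subset of $P$ which contains $p\vee p'$ whenever it contains $p$ and $p'$ and $p\vee p'\in P$. \emph{Filters} are defined dually. Both families are closed under intersections. Ideals ordered by inclusion, and filters ordered by reverse inclusion, thus form two finite lattices.

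Let $Q_0$ be the set of pairs $(I,F)$ of an ideal and a filter such that every element of $I$ is below every element of $F$. It is a sublattice of the product. Indeed, given two such pairs, the lower bounds of $F\cap F'$ in $P$ form an ideal containing $I$ and $I'$, and dually for meets.

For $p\in P$, let $q_p\in Q_0$ consist of the principal ideal and the principal filter of $p$. If $p\vee p'\in P$, then $q_p\vee q_{p'}=q_{p\vee p'}$, and dually. Interpret a constant with class $p$ by $q_p$. By induction, every subterm of $G$ with class $p$ has value $q_p$.

Let $Q$ be obtained from $Q_0$ by adding a new least element $\bot$, a new greatest element $\top$, and four elements $d_e$, for $e\in\{0,1\}^2$, which are incomparable with each other and with all of $Q_0$. It is a lattice, and $Q_0$ is a sublattice.

\smallskip\noindent\emph{The local system.} A label is a pair of monotone maps $\mu,\nu:Q\to\{0,1\}^2$ such that $\mu\le\nu$, $\mu(q_p)=\nu(q_p)$ for all $p\in P$, and $\mu(d_e)=\nu(d_e)=e$ for all $e$. There are finitely many labels, and at least one. Let $S=Q\times\{0,1\}^2$, with $\vis$ the second projection. A state $(q,o,c)$ belongs to $S_{(\mu,\nu),\gamma}$ if
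\[
\mu_1(q)\le o\le\nu_1(q)\cdot(\mu_1(q)\sqcup\gamma_1),\qquad
\mu_2(q)\sqcup\nu_2(q)\cdot\gamma_2\le c\le\nu_2(q).
\]
When $\mu(q)=\nu(q)$, the only solution is $(o,c)=\mu(q)$, and it is a solution for every $\gamma$. In particular, the states $(d_e,e)$ belong to every $S_{\tau,\gamma}$. Give all other states weight $1$. Choose $r$ with $2^r\ge|Q|$. Fewer than $2^r$ other states have $\vis=e$, so for each $\tau$ and $\gamma$ we can give $(d_e,e)$ the positive weight which makes $M_e=2^r$. This is a weighting of width $r+2$.

For $q\in Q^W$, write $\mu_i(q)$ and $\nu_i(q)$ for the subsets of $W$ obtained by applying the label of $w$ to $q(w)$ at each point $w$. They are monotone in $q$. The elements of $L(W)$ are the triples $(q,o,c)$ with $q\in Q^W$, $o,c\subseteq W$ and
\[
\begin{array}{c}
\mu_1(q)\subseteq o\subseteq\nu_1(q)\cap(\mu_1(q)\cup\Dia c),\\[0.3em]
\mu_2(q)\cup(\nu_2(q)\cap\Box o)\subseteq c\subseteq\nu_2(q).
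\end{array}
\]
The join of $(q,o,c)$ and $(q',o',c')$ is given by $q''=q\vee q'$ and
\[
o''=o\cup o'\cup\mu_1(q''),\qquad
c''=c\cup c'\cup\mu_2(q'')\cup(\nu_2(q'')\cap\Box o'').
\]
Indeed, the lower constraints on $o''$ and $c''$ hold by definition. The upper constraints follow from those on the operands, from $\mu\le\nu$ and from monotonicity. Any upper bound in $L(W)$ is above $q''$, and its lower constraints then force it to be above $o''$ and, in turn, above $c''$. Dually, the meet is given by $q''=q\wedge q'$ and
\[
c''=c\cap c'\cap\nu_2(q''),\qquad
o''=o\cap o'\cap\nu_1(q'')\cap(\mu_1(q'')\cup\Dia c'').
\]
Both operations are modal, so Lemma~\ref{lem:pad} applies.

\smallskip\noindent\emph{Soundness.} The projections $\widehat L(W)\to L(W)\to Q^W$ are lattice homomorphisms. The constant function with value $q_p$ has exactly one preimage in $L(W)$, since $\mu(q_p)=\nu(q_p)$. It also has exactly one in $\widehat L(W)$, since the states involved have weight $1$. Interpret a constant of $C$ with class $p$ by this preimage, which depends pointwise on the labelling and is therefore modal. The two sides of an equation of $G$ project to the same constant function $q_p$, so they are equal. Thus $\widehat L(W)$ is a model of $\Lat\cup G$.

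\smallskip\noindent\emph{Completeness.} Let $K'$ be the set of $(x,(I,F))\in K\times Q_0$ such that $x$ is above every element of $I$ and below every element of $F$. The elements of $P$ below a given element of $K$ form an ideal, and dually, so $K'$ is a sublattice. It contains the pairs $(p,q_p)$, which interpret the constants. It projects onto $K$, since it contains $(x,(\emptyset,\emptyset))$ for all $x$.

Take the frame of Lemma~\ref{lem:frame} for $K$, and let $v_w(x)\in\{0,1\}^2$ be the value of $(o_x,c_x)$ at $w$. Label $w$ by
\[
\mu(I,F)=\sup_{p\in I}v_w(p),\qquad\nu(I,F)=\inf_{p\in F}v_w(p),
\]
where the bounds are taken in $\{0,1\}^2$, and let both maps send $\bot$, $\top$ and $d_e$ to $(0,0)$, $(1,1)$ and $e$. This is a label because $v_w$ is monotone. For $(x,q)\in K'$, regarding $q$ as a constant function, we have
\[
\mu_1(q)\subseteq o_x\subseteq\nu_1(q),\qquad\mu_2(q)\subseteq c_x\subseteq\nu_2(q).
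\]
Since $(o_x,c_x)$ is tight, $(x,q)\mapsto(q,o_x,c_x)$ maps $K'$ into $L(W)$. This map is injective and preserves the constants. For the images of $(x,q)$ and $(y,q')$, the join formula and the inclusions above for $(x\vee y,q\vee q')$ give $o''=o_{x\vee y}$, then $\Box o''=c_{x\vee y}$, and so $c''=c_{x\vee y}$. In the same way, the meet formula gives $c''=c_{x\wedge y}$, then $\Dia c''=o_{x\wedge y}$, and so $o''=o_{x\wedge y}$. Hence $K'$ embeds into $L(W)$.

An identity of $\widehat L(W)$ therefore holds in $L(W)$, in $K'$ and in $K$. By the definition of $K$, it follows from $\Lat\cup G$.

The system consists of $R_0$ and one rule for each symbol of $\{\vee,\wedge\}\cup C$. Its construction only requires the order and the partial operations of $P$. These are computable, because the word problem for finitely presented lattices is uniformly decidable~\cite{McK43,Dea64}.
\end{proof}

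\subsection{Ortholattices}

An \emph{ortholattice} is a bounded lattice with an order-reversing involution $x\mapsto x^\perp$ such that $x\vee x^\perp$ is the greatest element. Its signature consists of $\vee$, $\wedge$, the involution and the two bounds.

\begin{thm}
The theory of ortholattices is presented by a finite system.
\end{thm}

\begin{proof}
We use a single label. Let $S$ be the five-element lattice with bounds $\bot,\top$ and three atoms $h,h_1,h_2$. Its involution exchanges $\bot$ with $\top$ and $h_1$ with $h_2$, and fixes $h$. Let $\vis$ send $\bot$ to $(0,0)$, the atoms to $(1,0)$, and $\top$ to $(1,1)$. Let $S_\gamma=S$ if $\gamma=(1,0)$, and $S_\gamma=S\setminus\{h\}$ otherwise. Give the bounds weight $1$, and give the atoms weight $2$ in the first case and $3$ in the second. This is a weighting of width $3$.

For the pointwise involution we have $o(s^\perp)=\neg c(s)$ and $c(s^\perp)=\neg o(s)$. So if $\gamma_s(w)=(i,j)$, then $\gamma_{s^\perp}(w)=(\neg j,\neg i)$. This involution of $\{0,1\}^2$ fixes $(1,0)$. Hence $s\mapsto s^\perp$ is an order-reversing involution of $L(W)$, and $m_{s^\perp}=m_s$.

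Given $s,s'\in L(W)$, let $r$ be their pointwise join. Obtain $t$ from $r$ by changing the value $h$ to $\top$ at all points of $\Box o(r)$. Then $o(t)=o(r)$. If $t(w)=h$, then $w\notin\Box o(t)$. Moreover one of $s(w)$ and $s'(w)$ is $h$, so
\[
w\in\Dia c(s)\cup\Dia c(s')\subseteq\Dia c(t).
\]
Thus $t\in L(W)$. An upper bound of $s$ and $s'$ in $L(W)$ is above $r$ and cannot take the value $h$ on $\Box o(r)$, so it is above $t$. Hence $t$ is the join, and meets are obtained through the involution. Both operations are modal. If $s'=s^\perp$, then $r$ only takes the values $h$ and $\top$. So $\Box o(r)=W$ and $t$ is constantly $\top$. Therefore $L(W)$ is an ortholattice.

On $\widehat L(W)$, put $(s,k)^\perp=(s^\perp,m_s+1-k)$. This is a modal involution. It reverses the order, since $s$ and $s'$ agree at $w$ exactly when $s^\perp$ and $s'^\perp$ do. The bounds of $L(W)$ have one preimage each, and these are the bounds of $\widehat L(W)$. It follows that $\widehat L(W)$ is an ortholattice with $L(W)$ as a homomorphic image.

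By Lemma~\ref{lem:pad}, it remains to embed an arbitrary ortholattice $K$ into some $L(W)$. We use the usual frame of non-orthogonality~\cite{Gol74,Hol22}: $W$ is the set of nonzero elements of $K$, and $w\lhd w'$ if $w\not\le w'^\perp$. For $x\in K$, let $s_x(w)$ be $\top$ if $w\le x$, $\bot$ if $w\le x^\perp$, and $h$ otherwise. The map $x\mapsto s_x$ is injective and preserves the involution and the bounds.

If $w\lhd w'\le x$, then $w\not\le x^\perp$. Conversely, if $w\not\le x^\perp$, then $x\in W$ and $w\lhd x$. So $\Dia c(s_x)=o(s_x)$. Applying this to $x^\perp$ and taking complements gives $\Box o(s_x)=c(s_x)$. Hence $s_x\in L(W)$.

Finally, let $t$ be the join of $s_x$ and $s_y$. It takes its values in the chain $\{\bot,h,\top\}$, and $o(t)=o(s_x)\cup o(s_y)=o(s_{x\vee y})$. So $\Box o(t)=c(s_{x\vee y})$. This set contains $c(s_x)\cup c(s_y)$ and is contained in $o(t)$, so it is equal to $c(t)$ by the construction of $t$. Thus $t=s_{x\vee y}$, and meets are preserved by duality.
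\end{proof}

\section{Limits of the Result}\label{sec:limits}

The system \LAT{} departs from plain rewriting in two ways: it has auxiliary symbols, and it works modulo AC. By~\cite{FJN93}, the auxiliary symbols cannot be dropped. The next proposition shows that AC cannot be dropped either, nor weakened to commutativity.

\begin{prop}
In Definition~\ref{def:present}, replace $AC$ by a possibly empty set $\mathit{Com}$ of commutativity axioms. Then no system, finite or infinite, presents $\Lat$.
\end{prop}

\begin{proof}
Suppose that $R$ does, and let $t$ be a normal form of $(x\vee y)\vee z$. Let $\rho$ be the renaming which permutes $x,y,z$ cyclically. Call a term $u$ invariant if $u\rho=_{\mathit{Com}}u$. Since $t\rho$ is irreducible and equal to $t$ in $R\cup\mathit{Com}$, the term $t$ is invariant.

The arguments $u_i$ of an invariant term are invariant. The only case to check is that of a commutative head with $u_1\rho=_{\mathit{Com}}u_2$ and $u_2\rho=_{\mathit{Com}}u_1$. Then $u_i\rho^2=_{\mathit{Com}}u_i$, and hence $u_i\rho=u_i\rho^4=_{\mathit{Com}}u_i$. So none of $x,y,z$ occurs in $t$. Substituting $x$ for all three variables, and then $y$ for all three, shows that $x$ and $y$ are both equal to $t$ in $R\cup\mathit{Com}$. This contradicts $x\ne_{\Lat}y$.
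\end{proof}

We make no claim of efficiency. The polynomials which interpret $\vee$ and $\wedge$ in the proof of Theorem~\ref{thm:conv} are bounded by $\max(x,y)^D$ for some constant $D$. A lattice term of height $h$ thus admits no derivation longer than $2^{D^h}$, and we have not tried to improve this bound. For deciding a single identity, Whitman's algorithm remains the appropriate method.

\section{Conclusion}\label{sec:conclusion}

We have answered Problem~32 of the RTA list with an explicit system of thirteen rules, which is convergent modulo AC and conservative over the theory of lattices. Convergence comes from a polynomial interpretation and a canonizer for modal algebras with pairing. Soundness and completeness come from the fact that lattices are, up to isomorphism, exactly the subalgebras of the algebras $(B^4,\jn,\mt)$. With a padding construction, the same eleven base rules serve for every finitely presented lattice and for ortholattices.

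Several questions remain. We do not know whether lattices have a finite AC-convergent system whose normal forms are of polynomial size, nor whether Heyting algebras have a finite AC-convergent system at all. More generally, it would be interesting to characterize the decidable equational theories that are presented by a finite system in the sense of Definition~\ref{def:present}.

\end{document}
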